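\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exact Generating Marginal Partitions for Complex Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubido, Grebogi and Baptista proposed to encode a chaotic network by cutting each axis of its state space so as to maximise the entropy rate, and gave numerical evidence that these marginal partitions approximate generating ones. We prove that marginal partitions can be exactly generating, if separated slabs may share a symbol and the cuts may be refined indefinitely. Each symbol depends only on the current reading of one sensor. Under an observability condition, any alphabets whose sizes have product greater than $e^h$ suffice, where $h>0$ is the Kolmogorov--Sinai entropy; a product smaller than $e^h$ never does. The symbols can also be made arbitrarily close to memoryless, and they determine the trajectory even after random symbol errors. We verify the condition, for every ergodic measure of positive entropy, for two coupled logistic maps at every coupling in $(0,1)$ other than $1/2$, and for logistic maps on any connected graph at almost every parameter. In these networks two symbols per node give a generating partition, and so do $\lfloor e^h\rfloor+1$ symbols at any single node.
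\end{abstract}
\maketitle

\begin{quotation}
A recording device usually sees one part of a complex system and turns each reading into one of a few symbols. Such a device seems bound to lose information, since it knows neither the rest of the system nor its own earlier readings. We show that, with a suitable assignment of symbols to readings, it loses none. The only price is that the alphabet must be large enough to carry the information that the system creates at each step.
\end{quotation}

\section{Introduction}

A partition of state space is generating when the sequence of regions that a trajectory visits identifies that trajectory. Its symbols then carry the whole Kolmogorov--Sinai entropy $h$, whereas a misplaced partition can lose part of it~\cite{Bollt}. Approximations have been built from homoclinic tangencies~\cite{GK}, periodic orbits~\cite{Davidchack} and observed time series~\cite{Kennel,Hirata}. For networks it is natural to encode each node separately, as Pethel, Corron and Bollt did for coupled map lattices~\cite{Pethel}.

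Rubido, Grebogi and Baptista~\cite{RGB} turned this idea into a general method. They cut state space with orthogonal hyperplanes and move the cuts to maximise the Shannon Information Rate (SIR). Their order-$q$ marginal partition uses $2^{qN}$ symbols in dimension $N$. They test it numerically on two coupled logistic maps, without a bound on the information lost. More recently, Murphy and Bassett~\cite{MB} trained neural networks on the full state and reached $99\%$ of $h$ for three low-dimensional maps.

The rigorous results concern other kinds of encoder. Krieger's theorem~\cite{Krieger} gives a generator with $\lfloor e^h\rfloor+1$ symbols. Its symbol frequencies can be prescribed~\cite{GrK}, and Kieffer~\cite{Kieffer} obtained exact recovery through noisy channels. In these results a symbol depends on the full state or on a window of the source sequence. Delay-embedding theorems~\cite{Takens,BGS} need only one sensor, but they keep its real-valued readings. Combining the two approaches gives an encoder that must store and process many readings.

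Here we prove that one current reading per sensor is enough, at the same alphabet size as in Krieger's theorem. For the model of Ref.~\onlinecite{RGB} this replaces approximate generation by exact generation, with no assumption of hyperbolicity, mixing or absolute continuity. To our knowledge, generators of this form had not been shown to exist. The usual tower constructions do not apply, because one reading does not tell the encoder where it is in a tower.

Our construction adapts random binning~\cite{SW} and superposition coding~\cite{Cover} to a codebook that is reused at every time step. Reuse forces us to control recurrences, for which we use an entropy argument in the spirit of Ornstein and Weiss~\cite{OW}. It also requires counting trajectories at exponentially fine resolution, a regime studied in Ref.~\onlinecite{BORH}; for this we use Yomdin's theory~\cite{Yomdin,Gromov,Buzzi}. All our results are analytical.

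\section{Methods and Model}

\subsection{Generating partitions and marginal encodings}

Let $F:\R^N\to\R^N$ be $C^\infty$, and let $K$ be compact with $F(K)\subset K$. Let $\mu$ be an ergodic invariant probability measure on $K$ with entropy $h>0$. The \emph{trajectory} is the stationary process $(x(t))_{t\in\mathbb Z}$ with $x(t+1)=F(x(t))$ and $x(0)$ distributed as $\mu$. We use natural logarithms and the maximum norm, and put $d_n(z,z')=\max_{0\le t<n}|F^tz-F^tz'|$. For real estimates we cut $F$ off far from $K$, so that its derivatives are bounded. Let $\Lambda>1$ be a Lipschitz constant.

A \emph{sensor} is a Lipschitz function $\varphi:K\to\R$, and its \emph{signal} is $(\varphi(x(t)))_t$. Take sensors $\varphi_1,\dots,\varphi_I$ and finite alphabets $\A_i$ with $|\A_i|\ge2$. An \emph{encoder} $c$ consists of Borel maps $c_i:\R\to\A_i$, and produces the symbols
\begin{equation}
 \alpha_i(t)=c_i\big(\varphi_i(x(t))\big).
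\end{equation}
When the sensors are coordinates, this is a \emph{marginal partition}: each region is a product of subsets of the axes. The encoder is \emph{generating} if the trajectory is almost surely a measurable function of the bi-infinite sequence $\alpha$.

Let $H_L$ be the entropy of the words of length $L$. The SIR, $H_L/L$, decreases from the Shannon entropy $H_1$ to the entropy rate $h(\alpha)\le h$. A generating encoder has $h(\alpha)=h$, so it needs
\begin{equation}
 k:=\prod_i|\A_i|\ge e^h. \label{eq:necessary}
\end{equation}

Fix a probability vector $\pi_i$ with positive entries on each $\A_i$. The \emph{$p$-noisy} sequence $y$ is obtained by replacing each $\alpha_i(t)$, independently and with probability $p$, by a draw from $\pi_i$. The transition probabilities are
\[
 Q_p(y|a)=(1-p)\mathbf 1_{y=a}+p\,\pi_i(y),
\]
where we suppress the index $i$. Let $\mathcal C(p)$ be the sum over $i$ of the mutual information between an input with law $\pi_i$ and its output. This function is continuous, and $\mathcal C(0)=\sum_iH(\pi_i)$.

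\subsection{The encoding method}

The \emph{level-$j$ cells} are the intervals $\omega+2^{-j}[m,m+1)$, $m\in\mathbb Z$. We choose the offset $\omega$ once, as follows. Let $\psi$ be a sensor or a coordinate. The probability that $\psi(x(0))$ is within $4^{-j}$ of the level-$j$ grid has average at most $2^{1-j}$ over $\omega\in[0,1]$. By Markov's inequality and the Borel--Cantelli lemma, we can fix $\omega$ so that this probability is at most $2^{-j/2}$ for every $\psi$ and all large $j$.

Let $V_j$ be the partition of $K$ by the level-$j$ cells of all sensors and coordinates. Its atoms have diameter at most $2^{-j}$, so its entropy rate $h(V_j)$ increases to $h$. A \emph{step encoder} is one that is constant on the cells of some level. It uses finitely many cuts on the range of each sensor.

We measure the information that noisy symbols miss by the \emph{deficit}
\[
 \D(c,p)=h-h(y)+H\big(y(0)\,|\,\alpha(0)\big).
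\]
Since the noise is memoryless, $h-\D$ is the mutual information rate between $\alpha$ and $y$. In particular $h(\alpha)\ge h-\D$. Let $W$ be a finite partition of $K$, and let $W^n,y^n$ denote words on the times $[0,n)$. Data processing and subadditivity give
\begin{equation}
 \D(c,p)\le h-h(W)+\tfrac1nH(W^n|y^n). \label{eq:upper}
\end{equation}
If $\alpha(t)$ is a function of the atom of $W$ containing $x(t)$, then
\begin{equation}
 h(W|y)=h(W)+H(y(0)|\alpha(0))-h(y)\le\D(c,p). \label{eq:lower}
\end{equation}

The method repeatedly moves part of the noise into the encoder. For $0<p'<p\le1$, put $\delta=(p-p')/(1-p')$, so that
\begin{equation}
 \sum_bQ_\delta(b|a)Q_{p'}(y|b)=Q_p(y|a). \label{eq:compose}
\end{equation}
To \emph{redraw} a step encoder at a fine level $j$, replace the symbol $a$ of each level-$j$ cell by an independent draw from $Q_\delta(\cdot|a)$. Do this separately for each sensor. On short time intervals, the new encoder with noise $p'$ looks like the old one with noise $p$. The redrawn symbols, however, are functions of the readings and so carry information. The available gain is
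\begin{equation}
 \Delta(p,p')=\sum_i\min_{a\in\A_i}\sum_{b,y}Q_\delta(b|a)Q_{p'}(y|b)\log\frac{Q_{p'}(y|b)}{Q_p(y|a)}.
\end{equation}
Each inner sum is a strictly positive mutual information, and $\Delta(1,p')=\mathcal C(p')$.

We call a sensor \emph{admissible} if it has the following two properties.

\begin{itemize}
\item[(A1)] For every $\theta\in(0,1)$ there is an integer $L$ for which the following holds on Borel sets $G\subset K$ of measure arbitrarily close to $1$, with constants $C,a>0$ depending on $G$. If $J\subset\{0,\dots,L-1\}$, $|J|\ge\theta L$, $v\in\R^J$ and $0<\rho<1$, then
\[
 \{z\in G:\ |\varphi(F^tz)-v_t|\le\rho\text{ for all }t\in J\}
\]
is covered by $C$ balls of radius $C\rho^a$.
\item[(A2)] The probability that $|\varphi(x(0))-\varphi(x(-u))|\le2^{-j}$ for some $1\le u\le\sqrt{\log j}$ tends to $0$ as $j\to\infty$.
\end{itemize}

The first property says that a positive fraction of the readings locates the state up to finitely many choices. The second excludes quick repetitions of a reading. By Poincar\'e recurrence, it also implies that $\varphi(x(0))$ has no atoms.

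\subsection{The network model}

As in Ref.~\onlinecite{RGB}, we take logistic maps $f_m(x)=r_mx(1-x)$ with Kaneko's coupling~\cite{Kaneko},
\begin{equation}
 x_m(t+1)=(1-\epsilon)f_m(x_m(t))+\epsilon\sum_lP_{ml}f_l(x_l(t)). \label{eq:model}
\end{equation}
Here $P$ is the row-normalised adjacency matrix of a connected graph with $N\ge2$ nodes and no loops. We assume $0<\epsilon<1$ and $0<r_m\le4$, so $K=[0,1]^N$ is mapped into itself. We write $E=(1-\epsilon)\mathrm{Id}+\epsilon P$.

\section{Results and Discussion}

\subsection{Exact generation}

\begin{theorem}\label{thm:main}
Let the sensors be admissible, and let $0\le p<1$ satisfy $h<\mathcal C(p)$. For every $L_0\ge1$ and $\tau>0$ there is an encoder with these properties.
\begin{itemize}
\item[(a)] All the signals are almost surely determined by the $p$-noisy symbols, and also by the clean symbols. Moreover, $h(\alpha)=h$.
\item[(b)] The law of the words of length $L_0$ is within $\tau$, in total variation, of the law of independent symbols with distributions $\pi_i$.
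\item[(c)] The encoder is an almost-everywhere limit of step encoders on the same alphabets, whose entropy rates tend to $h$.
\end{itemize}
\end{theorem}

If the signals determine the trajectory, the encoder is generating. Whenever $k>e^h$, we can choose the $\pi_i$ with $\sum_iH(\pi_i)$ only slightly greater than $h$, and then take $p>0$ small. Thus Eq.~\eqref{eq:necessary} is sufficient except possibly at equality. For any prescribed $\tau>0$, part (b) then lets us arrange that
\begin{equation}
 h\le H_L/L\le H_1\le h+\tau\qquad\text{for all }L\ge1. \label{eq:plateau}
\end{equation}
This is the plateau of the SIR by which Ref.~\onlinecite{RGB} tests for a memoryless encoding. A generator with $H_1=h$ exactly would have independent symbols, which is possible only for a Bernoulli system.

\begin{theorem}\label{thm:logistic}
Consider the network \eqref{eq:model} with $\det E\ne0$, and any ergodic measure with $h>0$. Then $h<N\log2$. Each of the following sensors is admissible, and its signal alone determines the trajectory:
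\begin{itemize}
\item[(a)] either coordinate, if $N=2$;
\item[(b)] any coordinate, if $\epsilon,r_1,\dots,r_N$ are algebraically independent over $\mathbb Q$, as they are for Lebesgue-almost every parameter;
\item[(c)] any linear form outside a countable union of proper subspaces, which does not depend on the measure.
\end{itemize}
Consequently, in cases (a) and (b) there is a generating marginal partition with two symbols per node, and one with $\lfloor e^h\rfloor+1$ symbols at any chosen node. For all parameters with $\det E\neq0$, the same holds for the coordinates of almost every orthonormal frame. These partitions can be chosen to satisfy Eq.~\eqref{eq:plateau}.
\end{theorem}

For $N=2$, the condition $\det E\ne0$ means $\epsilon\ne1/2$. Part (a) therefore covers the three systems studied in Ref.~\onlinecite{RGB}, with the same four-symbol alphabet as the order-$1$ partitions used there.

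\subsection{Counting trajectories at fine resolution}

The first lemma is a standard consequence of Yomdin's theory; compare Ref.~\onlinecite{Buzzi}.

\begin{lemma}\label{lem:yomdin}
For every $\eta>0$ there are $\rho_0,C>0$ such that, for all $n\ge1$ and $0<\rho<1$, every $d_n$-ball of radius $\rho_0$ is covered by $Ce^{\eta n}\rho^{-N}$ sets of $d_n$-diameter at most $\rho$.
\end{lemma}

\begin{proof}
The Yomdin--Gromov lemma~\cite{Yomdin,Gromov} states the following. Suppose that $\sigma:[0,1]^N\to\R^N$ and $g:\R^N\to\R^N$ have derivatives of orders $1,\dots,s$ bounded by $1$ and by $M\ge1$, respectively. Then $\{|g\circ\sigma|\le1\}$ is covered by the images of at most $C_{s,N}M^{N/s}$ self-maps $\chi$ of the cube, such that $\chi$ and $g\circ\sigma\circ\chi$ have these derivatives bounded by $1$.

Apply this repeatedly to $F^q$, magnified by $1/\rho_0$ around the orbit of the centre. For small $\rho_0$ we can take $M=\Lambda^q$. The ball is then covered by $(C_{s,N}\Lambda^{qN/s})^{n/q+1}$ images of the cube, along which $F^t$ has uniformly bounded derivative for $t<n$. Choosing $s$ and then $q$ large makes this number $O(e^{\eta n})$. Finally, divide each cube into $O(\rho^{-N})$ equal cubes.
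\end{proof}

We will use the following setting twice. Given $\theta,\eta\in(0,1)$, choose in order:
\begin{itemize}
\item a partition $W=V_w$ with $2^{-w}\le\rho_0(\eta)$ and $|W|\ge3$;
\item a \emph{block length} $\ell\ge(\log3)/\eta$ that is a multiple of each sensor's integer $L$ in (A1);
\item a set $G$ on which (A1) holds for all the sensors.
\end{itemize}
At level $j$, the \emph{window length} $n$ is the least multiple of $\ell$ exceeding $2Nj/\eta$. We divide the window $[0,n)$ into blocks of length $\ell$.

An orbit segment in $K$ of length $n$ is \emph{safe} if all its readings and coordinates are farther than $4^{-j}$ from the level-$j$ grid. A \emph{name} is the $V_j$-word of a safe segment. The trajectory is unsafe on the window with probability $O(j2^{-j/2})$.

Suppose that each block has a \emph{list} of at most $e^{\lambda\ell}$ $W$-words. Suppose also that each sensor has a \emph{pool} of at most $M$ level-$j$ cells, where $M\ge1$. A block of a name is \emph{unlisted} if its $W$-word is not on its list, or if one of its atoms misses $G$. Any other block is \emph{stale} if some sensor is in its pool at $\theta\ell$ or more times of the block, and \emph{fresh} otherwise.

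\begin{lemma}\label{lem:count}
For large $j$, the number of names with $f_0$ unlisted and $f$ fresh blocks is at most
\[
 (2M)^C\exp\big(\lambda\ell f+\ell f_0\log|W|+3\eta n\big).
\]
The constant $C$ and the threshold for $j$ do not depend on the lists, the pools, $f_0$ or $f$.
\end{lemma}

\begin{proof}
Let $0<a\le1$ be an exponent in (A1) valid for all sensors. Let $m$ be the largest multiple of $\ell$ with $\Lambda^m\le2^{aj/2}$. Since $m$ is of order $j$, the window splits into a bounded number of stretches, each made of whole blocks and of length at most $m$.

For each name choose a safe segment realising it. Record the type of every block, which has $3^{n/\ell}\le e^{\eta n}$ possibilities. Record also the $W$-words of the unlisted blocks, the fresh blocks, and the first stale block in each stretch.

Such a first stale block contains a sub-block $[t_0,t_0+L)$ in which some sensor is in its pool at least $\theta L$ times. Record the sensor, these times and their cells, which has $O(M^L)$ possibilities. The state at $t_0$ is within $2^{-j}$ of a point of $G$. By (A1), it lies in one of boundedly many balls of radius $O(2^{-aj})$. Record that ball.

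The number of records is at most $(2M)^C\exp(\lambda\ell f+\ell f_0\log|W|+\eta n)$. Two segments with the same record are within $\rho_0$ wherever their $W$-words were recorded. Every remaining time follows a recorded $t_0$ in the same stretch, so their distance there is $O(\Lambda^m2^{-aj})\le\rho_0$. Hence all segments with one record lie in a $d_n$-ball of radius $\rho_0$.

Safe segments within a sufficiently small constant times $4^{-j}$ of each other have the same name. By Lemma~\ref{lem:yomdin}, each record therefore accounts for $O(e^{\eta n}4^{Nj})=O(e^{2\eta n})$ names.
\end{proof}

In both applications we use the list $\mathcal T$ of $W$-words of length $\ell$ that have probability at least $e^{-(h+\eta)\ell}$. By the Shannon--McMillan--Breiman theorem, its total probability tends to $1$ as $\ell\to\infty$.

\begin{lemma}\label{lem:ties}
For every $T>0$ and every sensor $i$, the probability that $\varphi_i(x(0))$ and $\varphi_i(x(-u))$ share a level-$j$ cell for some $1\le u\le Tj$ tends to $0$.
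\end{lemma}

\begin{proof}
Property (A2) covers lags up to $\sqrt{\log j}$. Split the other lags at $(\log j)^2$. It then suffices to treat an integer range $[u_0,u_1]$ with $u_0\to\infty$, $u_0\le j$ and $\log u_1=o(u_0)$.

Fix $\theta,\eta$, and take $W$ with $h(W)\ge h-\eta$. Use the list $\mathcal T$ for every block. Choose $\ell$ and then $G$ so that a block of the trajectory is unlisted with probability at most $\eta/\log|W|$. Work at the largest level $j'$ whose window has length $n\le u_0$. Then $j'\le j$ and $n/u_0\to1$. The pools are the level-$j'$ cells visited at times $-u_1,\dots,-1$.

Given the $V_{j'}$-word on those past times, the word on $[0,n)$ has conditional entropy at least $nh(V_{j'})\ge n(h-\eta)$. We can describe this word by a flag for safety, the numbers $f_0,f$, and an index in the family counted by Lemma~\ref{lem:count}. Unsafe words contribute $o(1)$ to the entropy, and $\log M\le\log u_1=o(n)$. Hence
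\[
 n(h-\eta)\le(h+\eta)\,\ell\,\mathbb E f+4\eta n+o(n).
\]
The expected fraction of blocks that are not fresh is therefore at most $6\eta/h+o(1)$.

A level-$j$ repetition at a time in $[0,n)$, with lag in $[u_0,u_1]$, puts the current level-$j'$ cell in the pool. By stationarity, its probability is at most $\theta+6\eta/h+o(1)$. Now let $\theta,\eta\to0$.
\end{proof}

\subsection{Refinement and the limiting partition}

The next lemma shows that a deficit smaller than the available gain can be almost entirely removed.

\begin{lemma}\label{lem:step}
Let $0<p'<p\le1$, and let $c$ be a step encoder with $\D(c,p)<\Delta(p,p')$. Given $0<\tau<1$ and integers $q,n_0$, there is a step encoder $c'$ such that:
\begin{itemize}
\item[(i)] $\D(c',p')<\tau$;
\item[(ii)] the level-$q$ cells of the readings at time $0$ can be guessed, with error probability below $\tau$, from a finite window of the $p'$-noisy output of $c'$;
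\item[(iii)] the laws of $(V_q(x(t)),y(t))_{|t|\le n_0}$ under $(c',p')$ and $(c,p)$ are within $\tau$ in total variation;
\item[(iv)] for each $i$, the encoders $c_i'$ and $c_i$ disagree at $\varphi_i(x(0))$ with probability at most $2\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We redraw $c$ at a large level $j$. Until the last step, probabilities include the randomness of the redrawing.

\emph{Constants.} Write $\Delta=\Delta(p,p')$, $\gamma=(\Delta-\D(c,p))/4$ and $\lambda=\Delta-3\gamma>\D(c,p)$. Let $B$ bound all the numbers $|\log(Q_{p'}(y|b)/Q_p(y|a))|$, and take $\theta\in(0,1)$ with $IB\theta\le\gamma$. Put
\[
 \beta=\max_{i,\,b\ne b'}\sum_y\sqrt{Q_{p'}(y|b)Q_{p'}(y|b')}<1,\qquad
 \delta'=\delta\min_{i,b}(1-\pi_i(b)).
\]
Define $\kappa>0$ by $e^{-16\kappa}=1-\delta'(1-\beta)$. Choose $\eta$ so small that
\[
 \eta':=\big[(h+1)(6/\gamma+1)+5\big]\eta<\min(\kappa\tau/2,\ \tau/4).
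\]
Choose $W$ fine enough to determine the symbols of $c$ and to satisfy $h(W)>h-\tau/4$. Put
\[
 \eta_1=\min\Big(\frac{\eta}{\log|W|},\ \frac{\eta}{\Delta+(I+1)B},\ \frac\tau4\Big),\qquad
 \xi=\frac{\tau}{10\log|W|}.
\]

For a noisy block $y$, let $\mathcal L(y)$ consist of the words in $\mathcal T$ whose conditional probability given $y$, under $(c,p)$, is at least $e^{-\lambda\ell}$. There are at most $e^{\lambda\ell}$ such words. Apply the Shannon--McMillan--Breiman theorem to the ergodic processes $(W,y)$ and $y$, and use Eq.~\eqref{eq:lower}. It lets us choose $\ell$ and then $G$ so that, under $(c,p)$, the true block is unlisted for $\mathcal L(y)$ with probability at most $\eta_1\xi/8$. We also require $IB^2/(\gamma^2\ell)\le\eta_1\xi/8$.

\emph{The decoder.} It knows $c,c'$ and the $p'$-noisy output $y$ on the window. For a name $v$, write $v_i(t)$ for the cell of sensor $i$ at time $t$, and put
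\[
 S_i(t)=\log\frac{Q_{p'}\big(y_i(t)\,|\,c_i'(v_i(t))\big)}{Q_p\big(y_i(t)\,|\,c_i(v_i(t))\big)}.
\]
A block is \emph{defective} if it is unlisted for $\mathcal L(y)$, or if its sum of the $S_i(t)$ is below $(\Delta-\gamma)\ell$. A pair $(t,i)$ is a \emph{repeat} if $v_i(t)=v_i(t')$ for an earlier time $t'$ in the window. A name is \emph{plausible} if it has at most $\eta_1n/\ell$ defective blocks and at most $\eta_1n$ repeats. The decoder returns a plausible name maximising $\prod_{t,i}Q_{p'}(y_i(t)|c_i'(v_i(t)))$, if one exists.

\emph{The true word is plausible.} By Lemma~\ref{lem:ties}, it is safe and has at most $\eta_1n$ repeats with probability $1-o(1)$. Any given block visits distinct cells with probability $1-o(1)$. Conditional on such a trajectory, its pairs of redrawn and noisy symbols are independent.

By Eq.~\eqref{eq:compose}, the noisy block then has the same conditional law as under $(c,p)$. Its terms $S_i(t)$ are independent, bounded by $B$, and have total mean at least $\Delta\ell$. Chebyshev's inequality shows that the block is defective with probability at most $\eta_1\xi/4+o(1)$. By Markov's inequality, the true word is plausible with probability at least $1-\xi/4-o(1)$.

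\emph{There are few plausible names.} Take as pools the cells visited by the trajectory in the window, so $M=n$. Condition on the trajectory, the redrawn symbols of these cells, and the noise. This fixes $y$ and the lists. The redrawn symbols of all other cells remain independent.

Consider a name with $f$ fresh blocks. Let $\Gamma$ consist of the pairs $(t,i)$ in these blocks that are not repeats and whose cells are outside the pools. These cells are distinct for each sensor, so Eq.~\eqref{eq:compose} gives
\[
 \mathbb E\exp\sum_{(t,i)\in\Gamma}S_i(t)=1.
\]
If the name is plausible, the sum over its fresh blocks is at least $(\Delta-\gamma)\ell f-\eta_1n(\Delta+IB)$. Passing to $\Gamma$ removes at most $I\theta\ell f+\eta_1n$ terms, which leaves at least $(\Delta-2\gamma)\ell f-\eta n$. Thus the name is plausible with probability at most $e^{-(\Delta-2\gamma)\ell f+\eta n}$.

By Lemma~\ref{lem:count}, the expected number of plausible names with $f$ fresh blocks is at most $n^{O(1)}e^{-\gamma\ell f+5\eta n}$. With probability $1-o(1)$, every plausible name therefore has $\ell f\le6\eta n/\gamma$.

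Since $\mathcal L(y)\subset\mathcal T$, all plausible names then belong to the following family $\mathcal N$. With respect to the lists $\mathcal T$ and the same pools, its members have at most $\eta_1n/\ell$ unlisted blocks and at most $(6\eta/\gamma+\eta_1)n/\ell$ fresh blocks. This family depends only on the trajectory. By Lemma~\ref{lem:count}, $|\mathcal N|\le e^{\eta'n}$ for large $j$.

\emph{The decoded name is close to the truth.} Now condition only on a safe trajectory with at most $\eta_1n$ repeats. Let $v\in\mathcal N$ differ from it in some sensor cell at $\tau n/2$ or more times. Discarding repeats of the true word leaves at least $\tau n/4$ pairs $(t,i)$ at which the two cells differ. For each sensor, the true cells in these pairs are distinct.

Split each sensor's cells into two classes. By averaging over random splittings, we can arrange that at least $\tau n/16$ pairs have the true cell in the first class and the cell of $v$ in the second. Given the symbols in the second class, each of these pairs receives two different symbols independently, with probability at least $\delta'$.

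Let $Z$ be the Hamming distance between the two encoded words. Given $c'$, the probability that $v$ has likelihood at least that of the true name is at most $\beta^Z$. This is Markov's inequality applied to the square root of the likelihood ratio. Moreover,
\[
 \mathbb E\beta^Z\le\big(1-\delta'(1-\beta)\big)^{\tau n/16}=e^{-\kappa\tau n}.
\]
The sum over $\mathcal N$ tends to $0$.

For large $j$, we have thus proved the following with failure probability at most $\xi$. The true word is plausible, there are at most $e^{\eta'n}$ plausible names, and the decoder finds all sensor cells at all but $\tau n/2$ times.

\emph{Fixing the encoder.} With probability at least $1/2$ over $c'$, the conditional failure probability is at most $2\xi$. For such a $c'$,
\[
 H(W^n|y^n)\le\log2+\eta'n+2\xi n\log|W|,
\]
and Eq.~\eqref{eq:upper} gives (i) for large $j$. Also, some time in the window is decoded with error probability at most $\tau/2+2\xi<\tau$. Stationarity gives (ii) once $j\ge q$.

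Finally, regard the probability of any outcome in (iii) as a function of $c'$. Its mean tends to its value under $(c,p)$, by Eq.~\eqref{eq:compose} and Lemma~\ref{lem:ties}. Its second moment is computed with two independent trajectories. The readings have no atoms, so on a fixed window these trajectories share no cell with probability $1-o(1)$. The variance therefore tends to $0$. The same variance argument applies to the probability in (iv), whose mean is at most $\delta$. Thus (iii) and (iv) hold with probability $1-o(1)$, and some $c'$ satisfies all four properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $1=p_0>p_1>p_2>\cdots$ converging to $p$, with $\mathcal C(p_1)>h$. A constant encoder $c^0$ has $\D(c^0,1)=h<\Delta(p_0,p_1)$. Fix a small $\tau_0>0$. Obtain $c^m$ from $c^{m-1}$ by Lemma~\ref{lem:step}, with noise levels $p_{m-1},p_m$, with $q=m$, and with tolerance
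\[
 \tau_m=\min\big(\Delta(p_m,p_{m+1}),\ 2^{-m}\tau_0\big).
\]
Take $n_0\ge L_0$ large enough to contain the windows of all earlier guesses. Property (i) allows the induction to continue.

The redrawing probabilities $\delta_m=(p_{m-1}-p_m)/(1-p_m)$ are summable. By (iv) and the Borel--Cantelli lemma, $c_i^m$ is eventually constant at almost every reading. Call the limit $c_i$. The finite-window laws under $(c^m,p_m)$ converge to those under $(c,p)$.

By (ii) and (iii), the $m$-th guess recovers the level-$m$ cells under $(c,p)$ with error probability at most $2^{1-m}\tau_0$. Hence the readings at time $0$, and by stationarity all readings, are measurable functions of $y$. The noise is independent of the trajectory. Fixing a typical realisation of it, by Fubini's theorem, makes the readings functions of $\alpha$.

The entropy rate of $c^m$ is at least $h-\tau_m$. On a fixed finite alphabet, the entropy rate of a partition is continuous under convergence in probability. This completes (a) and (c).

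Under $(c^0,1)$ the noisy symbols are independent with laws $\pi_i$. By (iii), noisy words of length $L_0$ under $(c,p)$ have law within $\tau_0$ of this product law. Since $p<1$, the noise acts on word distributions by an invertible linear map that fixes the product law. Taking $\tau_0$ small enough gives (b).
\end{proof}

\subsection{Linear sensors of quadratic maps}

A quadratic polynomial map of $\C^N$ is \emph{regular} if its homogeneous quadratic part $H$ vanishes only at $0$. It then extends to an endomorphism of $\PP^N$, and $H$ induces an endomorphism of $\PP^{N-1}$. Both have finitely many points of each period. The network \eqref{eq:model} is regular when $\det E\ne0$.

We use two published results.
\begin{itemize}
\item A dominant self-map $g$ of a complex projective variety has Zariski-dense periodic points if $g^*\mathcal M\otimes\mathcal M^{-1}$ is ample for some line bundle $\mathcal M$ (Ref.~\onlinecite{Fak}, Theorem 5.1). This applies to every irreducible subvariety preserved by an iterate of the endomorphisms above.
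\item The Brin--Katok formula~\cite{BK} implies the following \emph{covering bound}. For every $\theta>0$ there is $\rho_1>0$ such that, for large $n$, no set of measure at least $\theta$ is covered by $e^{hn/3}$ sets of $d_n$-diameter at most $\rho_1$.
\end{itemize}

\begin{lemma}\label{lem:poly}
Let $F$ be a regular quadratic map with real coefficients, and let $\varphi$ be a real linear form.
\begin{itemize}
\item[(a)] If $H$ has no periodic point in $\PP^{N-1}$ on the hyperplane $\varphi=0$, then $\varphi$ is admissible for every ergodic measure with $h>0$.
\item[(b)] If distinct periodic points of $F$ in $\C^N$ have distinct signals, then so do distinct bi-infinite orbits.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We first claim that for every $\theta$ there is an $L$ with this property: if $J\subset[0,L)$ and $|J|\ge\theta L$, the forms $\varphi\circ H^t$, $t\in J$, have no common nonzero root. The argument is the one used for the weak dynamical Mordell--Lang theorem~\cite{Gignac}.

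If the claim fails, a limit of empirical measures on $\PP^{N-1}$ is an invariant measure giving mass at least $\theta$ to the hyperplane. Let $Y$ be an irreducible subvariety of the hyperplane that has positive mass and the least possible dimension. By recurrence, $Y\cap H^{-q}Y$ has positive mass for some $q\ge1$. Minimality forces $H^qY\subset Y$. Thus $Y$ contains a periodic point, a contradiction.

Fix such $L$ and $J$. For $s\ge0$ and $t\in J$, put $g_t=\varphi\circ F^{s+t}-e_t$. Here $e_t$ is either a constant of modulus at most $1+\max_K|\varphi|$, or a function $\varphi\circ F^m$ with $0\le m<s+t$. We show that
\begin{equation}
 \{x\in K:|g_t(x)|\le\rho,\ t\in J\}\text{ is covered by $Q^N$ balls of radius $C\rho^{1/Q}$}, \label{eq:cover}
\end{equation}
where $Q=2^{N(s+L)}$, $0<\rho<1$, and $C$ does not depend on $s$ or the $e_t$.

The forms $(\varphi\circ H^t)^{2^{L-t}}$ have equal degrees and no common nonzero root. Therefore $N$ generic linear combinations of them also have none. Let $\Phi:\C^N\to\C^N$ be given by the same combinations of the $g_t^{2^{L-t}}$. Its top-degree part vanishes only at $0$, so $\Phi$ is proper and has $Q$ preimages of each point, counted with multiplicity.

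For large $|x|$, the norms along the complex orbit increase, and $|F(x)|$ is comparable to $|x|^2$. With $z=F^sx$, this gives
\[
 g_t(x)=\varphi(H^tz)+O\big(|z|^{2^t-1/2}\big),
\]
uniformly in $s$ and the $e_t$. Hence $|\Phi(x)|>1$ whenever $|x|\ge R$, for some $R$ independent of these choices.

For a coordinate $l$, the function $\Pi(w,\zeta)=\prod_{\Phi(x)=w}(\zeta-x_l)$ is holomorphic. It is bounded by $(2R)^Q$ for $|w|<1$ and $|\zeta|\le R$. On the set in Eq.~\eqref{eq:cover} we have $|\Phi(x)|\le C_0\rho$ and $\Pi(\Phi(x),x_l)=0$. If $C_0\rho<1$, Schwarz's lemma gives $|\Pi(0,x_l)|\le2C_0\rho(2R)^Q$. Thus $x_l$ is within $2R(2C_0\rho)^{1/Q}$ of one of the $Q$ roots of $\Pi(0,\cdot)$. This proves Eq.~\eqref{eq:cover}, which is trivial for $C_0\rho\ge1$ after enlarging $C$. The case $s=0$ gives (A1) with $G=K$.

Suppose that the probability in (A2) is at least $2\theta$ for infinitely many $j$. Put $s=\lceil\sqrt{\log j}\rceil$. With probability at least $\theta$, that event occurs at $\theta L$ or more times in $[0,L)$. Then $x(-s)$ belongs to one of at most $(s+1)^L$ sets of the form \eqref{eq:cover}, with $\rho=2^{-j}$ and $Q=j^{o(1)}$. So a set of measure at least $\theta$ is covered by $j^{o(1)}$ balls of radius $2^{-\sqrt j}$. This contradicts the covering bound with $n=\lfloor j^{1/3}\rfloor$.

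(b) The pairs $(x,x')$ with equal forward signals form an algebraic set that the regular map $F\times F$ sends into itself. Its successive images are algebraic and decreasing, so they stabilise at a set $Z$. This set contains $(x(0),x'(0))$ for any two bi-infinite orbits with equal signals. The map permutes the irreducible components of $Z$, so periodic points are Zariski dense in $Z$. By hypothesis they lie on the diagonal, and hence so does $Z$.
\end{proof}

\subsection{Coupled logistic maps}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}]
\emph{The entropy bound.} The extension of $F$ to $\PP^N$ has topological entropy $N\log2$, attained only by its equilibrium measure~\cite{BD}. The support of that measure is the Shilov boundary of the set of points of $\C^N$ with bounded orbit~\cite{BT,BJ}. That is, every polynomial attains its maximum modulus over that set on the support.

If $h=N\log2$, the support lies in $F(K)$. The vertex $e=(1,0,\dots,0)$ has bounded orbit but is not in $F(K)$. Indeed, an image with first coordinate $1$ requires $f_l=1$ at each neighbour $l$ of node $1$, and its $l$-th coordinate is then positive. The polynomial $N-\sum_m(x_m-e_m)^2$ equals $N$ at $e$ and has smaller modulus on $F(K)$. This is a contradiction.

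\emph{Two maps.} Up to sign, the quadratic part of the network is
\begin{equation}
 w_m(t+1)=\sum_lE_{ml}r_lw_l(t)^2. \label{eq:infinity}
\end{equation}
For $N=2$ it sends $[0:1]$ and $[1:0]$ to points with positive coordinates, and it preserves positivity. Neither point is periodic, so Lemma~\ref{lem:poly}(a) applies. Also, $x_1(t)$ and $x_1(t+1)$ determine $f_2(x_2(t))$, and hence $x_2(t+1)$. Either signal therefore determines the trajectory. This proves (a).

\emph{Typical directions.} There are countably many periodic points, both in $\C^N$ and in $\PP^{N-1}$. Outside a countable union of proper subspaces, a linear form separates the former and does not vanish at the latter. Lemma~\ref{lem:poly} proves (c).

\emph{Heterogeneous networks: admissibility.} Let the parameters be algebraically independent. Periodic points have coordinates algebraic over the parameters. We can therefore regard these coordinates as Puiseux series in $\epsilon$, with coefficients algebraic over $\mathbb Q(r_1,\dots,r_N)$. The \emph{order} of a series is its least exponent, and a bar denotes its constant term. Note that $\bar E=\mathrm{Id}$.

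A periodic point of $H$ in $\PP^{N-1}$ can be scaled to a nonzero periodic solution of Eq.~\eqref{eq:infinity}. The least order of its coordinates doubles at each step, so it equals $0$. The constant terms obey $\bar w_m(t+1)=r_m\bar w_m(t)^2$. At each node, either they all vanish, or every $r_m\bar w_m(t)$ is a root of unity. Let $S\ne\emptyset$ be the set of nodes of the second kind, and let $d(m)$ be the graph distance from $m$ to $S$.

Nodes at distance at least $d$ have order at least $2^d-1$. Indeed, assume this for $d$, and let $o>0$ be the least order over all times and all nodes at distance at least $d+1$. Equation~\eqref{eq:infinity} gives $o\ge\min(2o,2^{d+1}-1)$, which proves the next case.

Let $a_m(t)$ be the coefficient of $\epsilon^{2^{d(m)}-1}$ in $w_m(t)$. For $m\notin S$,
\[
 a_m(t+1)=\sum_{l:\,d(l)=d(m)-1}P_{ml}\,r_l\,a_l(t)^2.
\]
If $d(m)=1$, this is a nontrivial combination of the $r_l^{-1}$ with algebraic coefficients. If $d(m)>1$, then by induction each $a_l(t)$ in the sum is nonzero and depends only on the parameters of nodes closer to $S$ than $l$. The sum is then a nontrivial combination of the independent variables $r_l$. In both cases it is nonzero. No coordinate of the periodic point vanishes, and Lemma~\ref{lem:poly}(a) applies to every node.

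\emph{Heterogeneous networks: observation from one node.} Let $x,x'$ be distinct periodic orbits of $F$, taken with a common period. Their coordinates have nonnegative order, since a negative least order would double at each step. Thus $\bar x_m$ and $\bar x_m'$ are periodic orbits of $f_m$, and are algebraic functions of $r_m$ alone. For real $r_m>4$, all periodic points of $f_m$ lie in $[0,1)$, within $O(1/r_m)$ of $\{0,1\}$.

The difference $z=x-x'$ satisfies
\[
 z_m(t+1)=\sum_lE_{ml}\,r_l\big(1-x_l(t)-x_l'(t)\big)z_l(t).
\]
Put $g_m=r_m(1-\bar x_m-\bar x_m')$. Redefine $S$ as the set of nodes where the sequences $\bar x_m,\bar x_m'$ differ, and $d(m)$ as the distance to this set. For $m\notin S$, each $g_m(t)=f_m'(\bar x_m(t))$ diverges as $r_m\to\infty$. Hence $a(t+1)=g_m(t)a(t)$ has no nonzero periodic solution.

By induction, nodes at distance at least $d$ have order at least $d$ in $z$. Otherwise the coefficients of the least order among these nodes would solve that homogeneous equation. In particular $S\ne\emptyset$, since $z\ne0$. Now let $a_m(t)$ be the coefficient of $\epsilon^{d(m)}$ in $z_m(t)$. Then
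\[
 a_m(t+1)=g_m(t)a_m(t)+u_m(t),\qquad
 u_m=\sum_{l:\,d(l)=d(m)-1}P_{ml}\,g_la_l,
\]
with $u_m=0$ on $S$. Each $a_m$ depends only on $r_m$ and the parameters of closer nodes. We claim that the sequence $\partial(g_ma_m)/\partial r_m$ is not identically zero.

For $m\in S$ we have $g_m(t)a_m(t)=\bar x_m(t+1)-\bar x_m'(t+1)$. For large real $r_m$, this difference has modulus below $1$, and it tends to $0$ or $\pm1$. It can be constant in $r_m$ only if it is zero, so the claim holds on $S$.

For $m\notin S$, the claim at a closer neighbour $l$ gives $\partial u_m/\partial r_l\not\equiv0$. Hence $a_m\not\equiv0$. Suppose that $g_ma_m$ were independent of $r_m$ at all times. Since $u_m$ is independent of $r_m$, the same would hold for $a_m$. Then $a_m(t)\,\partial g_m(t)/\partial r_m=0$ for all $t$, which forces $a_m\equiv0$. This contradiction proves the claim.

The signals of $x$ and $x'$ therefore differ at every node, and Lemma~\ref{lem:poly}(b) completes (b). The remaining assertions follow from Theorem~\ref{thm:main}, because $2^N>e^h$.
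\end{proof}

\subsection{Discussion: extension to general smooth systems}

Theorem~\ref{thm:main} also applies to non-polynomial dynamics, after an arbitrarily small change of the sensor.

\begin{corollary}
Let $F$ be injective on $K$, with invertible derivative there, and let $\varphi_0$ be $C^1$ on $\R^N$. For Lebesgue-almost every polynomial $\psi$ of degree at most $2N+1$, the single sensor $\varphi=\varphi_0+\psi$ has a generating encoder with $\lfloor e^h\rfloor+1$ symbols.
\end{corollary}

\begin{proof}
Since $h>0$, periodic points have measure zero. The probabilistic Takens theorem (Ref.~\onlinecite{BGS}, Theorem 1.2) then says that, for almost every $\psi$, the map $x\mapsto(\varphi(F^tx))_{0\le t\le N}$ is injective on a set of full measure. It remains to check admissibility.

Polynomials of degree at most $2N-1$ can have any prescribed gradients at $N$ distinct points. Fix a nonperiodic $x$ and a set $J$ of $N$ times. The Jacobian determinant of $x\mapsto(\varphi(F^tx))_{t\in J}$ is then a nonzero polynomial in the coefficients of $\psi$. By Fubini's theorem, for almost every $\psi$ all these determinants are nonzero $\mu$-almost everywhere. Take $L\ge N/\theta$ and a compact set $G$ of large measure on which none of those with $J\subset[0,L)$ vanishes. The inverse function theorem gives (A1) with $a=1$.

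Let $X_j$ be the set of $x\in K$ with $|F^ux-x|\le2^{-j/2}$ for some $1\le u\le\sqrt{\log j}$. For $t<n=\lfloor j^{1/3}\rfloor$, such an orbit stays within $n\Lambda^n2^{-j/2}\to0$ of the periodic repetition of its first $u$ points. For any fixed $\rho_1$, the set $X_j$ is thus covered by $e^{O(\sqrt{\log j})}$ sets of $d_n$-diameter at most $\rho_1$. The covering bound gives $\mu(X_j)\to0$.

For $x\notin X_j$, vary the linear coefficients of $\psi$. In any fixed box of coefficients, those with $|\varphi(F^ux)-\varphi(x)|\le2^{-j}$ for some such $u$ have volume $O(2^{-j/2}\sqrt{\log j})$. These bounds are summable in $j$, so Fubini's theorem gives (A2) for almost every $\psi$.
\end{proof}

\section{Conclusions}

For admissible sensors whose signals determine the trajectory, a memoryless marginal encoding can be exactly generating whenever $k>e^h$. This bound is optimal except possibly at equality. The encoding can also tolerate symbol errors and have an SIR that is flat to any prescribed accuracy. For coupled logistic maps, Theorem~\ref{thm:logistic} verifies the hypotheses for all ergodic measures of positive entropy at once. By Theorem~\ref{thm:main}(c), the supremum of the entropy rate over marginal partitions with finitely many cuts is already $h$ with two symbols per node. Refining the cuts therefore does not require enlarging the alphabet.

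These are existence results. The encoder depends on the measure, and generation is two-sided and holds almost surely. The limiting regions are Borel sets that may need infinitely many cuts. We give no bound on the number of cuts or the amount of data needed for a given accuracy. The noise tolerance concerns errors in the symbols, and does not cover errors in the readings before encoding. Finally, for three or more identical maps we obtain almost every rotated frame, but have not settled the original node coordinates.

\end{document}
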